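\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\Cinf}{\mathbb{C}_\infty}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}

\begin{document}

\title{Heights of Drinfeld modular polynomials and shortest vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of the theorem of Breuer, Pazuki and Ran on the height of the Drinfeld modular polynomial $\Phi_N$. The proof sorts the sublattices of a lattice by their shortest vector. It computes the height exactly for every monic $N\in\BF_q[t]$, and their theorem follows with a smaller constant.

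\section{Introduction}

Write $A=\BF_q[t]$ and $F=\BF_q(t)$. Let $\Cinf$ be the completed algebraic closure of $\BF_q((1/t))$, with its absolute value normalised by $|t|=q$. Logarithms are taken to base $q$, and $\log^+x=\log\max(1,x)$. The letter $P$ always stands for a monic irreducible element of $A$.

A rank 2 Drinfeld module over $\Cinf$ is determined by a polynomial
\[
\phi_t(X)=tX+gX^q+\Delta X^{q^2},\qquad \Delta\neq0,
\]
and its $j$-invariant is $g^{q+1}/\Delta$. For monic $N\in A$, the pairs of $j$-invariants related by an isogeny with kernel $A/NA$ form the zero set of the \emph{Drinfeld modular polynomial} $\Phi_N\in A[X,Y]$, introduced by Bae \cite{Bae}. As a polynomial in $X$ it is monic of degree
\[
\psi(N)=|N|\prod_{P\mid N}\left(1+\frac1{|P|}\right).
\]
The \emph{height} $h(f)$ of a polynomial $f$ over $\Cinf$ is the maximum of $\log|c|$ over its coefficients $c$. Thus $h(\Phi_N)$ is the degree of $\Phi_N$ in $t$.

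Hsia \cite{Hsia} determined $h(\Phi_N)$ up to an unspecified error $O(\psi(N))$, the analogue of Cohen's theorem \cite{Cohen} for elliptic curves. The upper bounds of Bae and Lee \cite{BL} and of Breuer, Pazuki and Razafinjatovo \cite{BPRaz} are explicit, but do not have the right main term. Breuer, Pazuki and Ran \cite[Theorem 1.1]{BPRan} then obtained explicit bounds with the right main term. Put
\[
\lambda_N=\sum_{P^n\| N}\frac{|P|^n-1}{|P|^{n-1}(|P|^2-1)}\deg P,
\]
and let $\varepsilon_N\in\{0,1\}$ be the parity of $\deg N$. We prove their theorem in the following stronger form.

\begin{thm}\label{thm:main}
For every monic $N\in A$ we have
\[
h(\Phi_N)=\frac{q^2-1}{2}\,\psi(N)\big(\deg N-2\lambda_N+b_q(N)\big),
\qquad
0\le b_q(N)\le \varepsilon_N+\frac{2}{q-1}+\frac1q .
\]
In particular $b_q(N)\le 7/2$, and so the bounds of \cite{BPRan} hold:
\[
0\le b_q(N)\le 4+\frac{5q^3-q^2-q+1}{q(q+1)(q-1)^2}.
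\]
\end{thm}

These inequalities are read off from an identity. For monic $a,d\in A$ put
\[
\nu(a,d)=|d|\prod_{P\mid\gcd(a,d)}\left(1-\frac1{|P|}\right).
\]

\begin{thm}\label{thm:exact}
For every monic $N\in A$ and every $y\in\Cinf$ with $|y|\le1$ we have
\[
h(\Phi_N)=h(\Phi_N(X,y))=
\sum_{\substack{ad=N\\ \deg a<\deg d}}\nu(a,d)
\left(q+1+(q^2-1)\left\lceil\frac{\deg d-\deg a}{2}\right\rceil\right),
\]
where $a$ and $d$ are monic.
\end{thm}

The value $h(\Phi_t)=q^2(q+1)$ is due to Schweizer \cite[Proposition 8]{Sch}, and Breuer and Razafinjatovo \cite{BR} extended it to higher rank. Individual polynomials $\Phi_N$ are computed in \cite{BBN} and \cite{CGS}. We know of no earlier formula for general $N$.

Both theorems are proved in Section \ref{sec:proof}. As in \cite{Hsia} and \cite{BPRan}, we write $y=j(\Lambda)$ for a lattice $\Lambda$, and we must add up $\log^+|j(L)|$ over the sublattices $L$ with $\Lambda/L\cong A/NA$. In \cite{BPRan} this sum is transformed by a product formula for $\Delta$ along Hecke orbits. It is then estimated by means of Hsia's Farey dissection and a study of approximate fundamental representatives on the Bruhat--Tits tree.

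None of these three steps is needed. When $|y|\le 1$, the number $\log^+|j(L)|$ is an explicit function of the length of a shortest vector of $L$, and it vanishes unless that length is less than $|N|^{1/2}$. All vectors of $L$ that are so short lie on a single line. We may therefore sum over the lines in $\Lambda$ first, and on each line Hermite normal form counts the sublattices. This exchange of summations is the classical device by which Hecke operators are evaluated on Eisenstein series. Here it leaves no error term.

The only results about Drinfeld modules that we quote are analytic uniformisation and the factorisation that defines $\Phi_N$. Several of our auxiliary lemmas are known. We name their sources and prove them in full.

The proof also gives the limiting behaviour of $b_q(N)$, as we show in Section \ref{sec:asymp}.

\begin{corollary}\label{cor:limit}
As $\deg N\to\infty$ with $q$ fixed, $b_q(N)=\varepsilon_N+\dfrac{2}{q-1}+o(1)$.
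\end{corollary}

\section{Setting}

This section deals in turn with heights, lattices, and the size of the $j$-invariant of a lattice. We write $\CO=\{x\in\Cinf:|x|\le1\}$.

\subsection{Heights}

By Gauss's lemma $h(f_1f_2)=h(f_1)+h(f_2)$. Hence, for $x_1,\dots,x_n\in\Cinf$,
\begin{equation}\label{eq:gauss}
h\Big(\prod_i(X-x_i)\Big)=\sum_i\log^+|x_i|.
\end{equation}
The observation that a single specialization captures the height comes from \cite[Lemma 3.6]{BPRan}.

\begin{lemma}\label{lem:spec}
For non-zero $f\in\Cinf[X,Y]$ there is $y\in\CO$ with $h(f)=h(f(X,y))$.
\end{lemma}

\begin{proof}
Scale $f$ so that $h(f)=0$. Then $f\in\CO[X,Y]$ has non-zero reduction modulo the maximal ideal of $\CO$. The residue field is infinite, so $f(X,y)$ has non-zero reduction for some $y\in\CO$.
\end{proof}

\subsection{Lattices and sublattices}

A \emph{lattice} is a free $A$-submodule of $\Cinf$ of rank 2 that meets every bounded set in finitely many points. We call a basis $(\omega_1,\omega_2)$ of a lattice \emph{orthogonal} if $|\omega_1|\le|\omega_2|$ and
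\[
|x_1\omega_1+x_2\omega_2|=\max(|x_1\omega_1|,|x_2\omega_2|)\qquad\text{for all }x_1,x_2\in F.
\]
The following fact is standard, see \cite[Lemma 4.2]{Tag}.

\begin{lemma}\label{lem:orth}
Every lattice has an orthogonal basis.
\end{lemma}

\begin{proof}
Take a basis with $|\omega_1\omega_2|$ minimal and $|\omega_1|\le|\omega_2|$. If it is not orthogonal, then $|\omega_2+x\omega_1|<|\omega_2|$ for some $x\in F$. Choose $c\in A$ with $|c-x|<1$. Then $|\omega_2+c\omega_1|<|\omega_2|$, which contradicts minimality.
\end{proof}

For a lattice $\Lambda$ and monic $N\in A$, let $\CH_N(\Lambda)$ be the set of sublattices $L\subset\Lambda$ with $\Lambda/L\cong A/NA$. Let $C_N$ be the set of matrices $\gamma=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ over $A$ such that $a,d$ are monic, $ad=N$, $|b|<|d|$ and $\gcd(a,b,d)=1$. By Hermite normal form, \emph{every} basis $(w,v)$ of $\Lambda$ gives a bijection
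\begin{equation}\label{eq:hermite}
C_N\longrightarrow\CH_N(\Lambda),\qquad \gamma\longmapsto L_\gamma=A(aw+bv)+A\,dv .
\end{equation}
The condition on the gcd says that the quotient is cyclic. Note that $L_\gamma\cap Av=A\,dv$.

Exactly $\nu(a,d)$ matrices of $C_N$ have diagonal $(a,d)$. So $\#C_N=\sum_{ad=N}\nu(a,d)$ is multiplicative in $N$, and it equals $|P|^n+|P|^{n-1}$ for $N=P^n$ with $n\ge1$. Thus $\#C_N=\psi(N)$.

\subsection{Size of the \texorpdfstring{$j$}{j}-invariant}

We use analytic uniformisation in the following form \cite[Chapter 5]{Pap}. For a lattice $L$, the function
\[
e_L(x)=x\prod_{0\ne\omega\in L}\left(1-\frac x\omega\right)
\]
is $\BF_q$-linear with kernel $L$, and $e_L(tx)=\phi_t(e_L(x))$ for a unique rank 2 Drinfeld module $\phi$. Its $j$-invariant $j(L)$ does not change when $L$ is multiplied by an element of $\Cinf^\times$, and every element of $\Cinf$ is the $j$-invariant of a lattice. The modular polynomial is characterised by \cite{Bae}
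\begin{equation}\label{eq:phi}
\Phi_N(X,j(\Lambda))=\prod_{L\in\CH_N(\Lambda)}\big(X-j(L)\big)\qquad\text{for all lattices }\Lambda.
\end{equation}

The size of $j$ is known from the work of Brown \cite[Theorem 2.8.2]{Brown} and Gekeler \cite{Gek97}. We derive the little that we need from the $t$-torsion points, a method also used in \cite{Gek17}.

\begin{prop}\label{prop:j}
Let $L$ be a lattice with an orthogonal basis $(\omega_1,\omega_2)$ such that $|\omega_1|=1$. Put $k=\log|\omega_2|$ and $V=\BF_q\omega_1+\BF_q\omega_2$.
\begin{enumerate}[1.]
\item If $k>0$, then $|j(L)|>1$. If $k$ is a positive integer, then $\log|j(L)|=q^{k+1}$.
\item If $k=0$, then whether $|j(L)|\le1$ holds depends only on the image of $V$ in $\CO/t^{-1}\CO$.
\end{enumerate}
\end{prop}

\begin{proof}
The $q^2$ roots of $\phi_t$ are the $e_L(u/t)$ with $u\in V$. For $u\neq0$ put
\[
\xi_u=t\,e_L(u/t)=u\prod_{0\neq\omega\in L}\left(1-\frac{u}{t\omega}\right).
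\]
With $\alpha=t^{-q}g$ and $\beta=t^{-q^2}\Delta$ we then have
\begin{equation}\label{eq:torsion}
\phi_t(X/t)=X+\alpha X^q+\beta X^{q^2}=X\prod_{0\ne u\in V}\left(1-\frac X{\xi_u}\right),
\qquad j(L)=\frac{t^q\alpha^{q+1}}{\beta}.
\end{equation}

Suppose $k>0$. For $x\in A$ and $c\in\BF_q$ we have $|tx-c|=\max(|tx|,|c|)$. By orthogonality $|t\omega-u|=\max(|t\omega|,|u|)$, and therefore
\[
\log|\xi_u|=\log|u|+\sum_{0\ne\omega\in L}\log^+\left|\frac u{t\omega}\right|.
\]
So $|\xi_u|=1$ for the $q-1$ elements $u\in\BF_q^\times\omega_1$, and $|\xi_u|\ge|u|=q^k>1$ for the other $q^2-q$. Expanding the product in \eqref{eq:torsion} writes $\alpha$ as one term of absolute value 1 plus smaller terms. Hence $|\alpha|=1$ and $|\beta|<1$, so $|j(L)|>1$.

If moreover $k$ is an integer and $|u|=q^k$, then only the $\omega=x\omega_1$ with $\deg x<k-1$ contribute to the sum, and each contributes $k-1-\deg x$. Thus
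\[
\log|\xi_u|=k+\sum_{m=1}^{k-1}\#\{0\ne x\in A:\deg x<m\}=k+\sum_{m=1}^{k-1}(q^m-1)=\frac{q^k-1}{q-1},
\]
and $\log|j(L)|=q-\log|\beta|=q+(q^2-q)\frac{q^k-1}{q-1}=q^{k+1}$.

Suppose $k=0$. Every non-zero $u\in V$ is a unit of $\CO$, so $V$ injects into $\CO/t^{-1}\CO$, and $\xi_u\equiv u \bmod t^{-1}\CO$. By \eqref{eq:torsion} we have $|\beta|=1$, and the image of $V$ determines $\alpha$ modulo $t^{-1}\CO$. The inequality $|j(L)|\le1$ now reads $|\alpha|\le q^{-q/(q+1)}$. It depends only on $\alpha$ modulo $t^{-1}\CO$, because $|t^{-1}|<q^{-q/(q+1)}$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:exact}}\label{sec:proof}

For $\gamma=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)\in C_N$ put $s_\gamma=\deg d-\deg a$. We need two identities for these integers. The second is \cite[Lemma 3.2]{BPRan}, which is modelled on a computation of Autissier \cite{Aut}. We prove it by a symmetry argument.

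\begin{lemma}\label{lem:sums}
Let $N\in A$ be monic.
\begin{enumerate}[1.]
\item For every $f:\BZ\to\BR$ we have $\displaystyle\sum_{\gamma\in C_N}q^{-s_\gamma}f(-s_\gamma)=\sum_{\gamma\in C_N}f(s_\gamma)$.
\item We have $\displaystyle\sum_{\gamma\in C_N}s_\gamma=\psi(N)(\deg N-2\lambda_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from $\nu(a,d)\,|a/d|=\nu(d,a)$.

For Part 2, fix a lattice $\Lambda$ with basis $(w,v)$, and a monic divisor $c$ of $N$. The map $L\mapsto L+c\Lambda$ from $\CH_N(\Lambda)$ to $\CH_c(\Lambda)$ commutes with the $A$-module automorphisms of $\Lambda$. These act transitively on $\CH_c(\Lambda)$ by the elementary divisor theorem, so every fibre has $\psi(N)/\psi(c)$ elements. The fibre over $Acw+Av$ consists of the $L_\gamma$ contained in that lattice, that is, those with $c\mid a$. Taking $c=P^i$ gives
\[
\sum_{\gamma\in C_N}\deg a=\sum_{P^n\|N}\ \sum_{i=1}^n\frac{\psi(N)\deg P}{|P|^{i-1}(|P|+1)}=\psi(N)\lambda_N .
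\]
It remains to note that $s_\gamma=\deg N-2\deg a$.
\end{proof}

\subsection{The contribution of one sublattice}

Fix $y\in\CO$ and a lattice $\Lambda$ with $j(\Lambda)=y$. By Lemma \ref{lem:orth} and Part 1 of Proposition \ref{prop:j}, we may scale $\Lambda$ so that it has an orthogonal basis $(\eta_1,\eta_2)$ with $|\eta_1|=|\eta_2|=1$. Put $V=\BF_q\eta_1+\BF_q\eta_2$. Each non-zero $\omega\in\Lambda$ is in a unique way a polynomial in $t$ with coefficients in $V$. If it has degree $m=\deg\omega$ and leading coefficient $u$, then
\[
|\omega|=q^m\qquad\text{and}\qquad t^{-m}\omega\equiv u \bmod t^{-1}\CO .
\]

Call $v\in\Lambda$ \emph{primitive} if it belongs to a basis of $\Lambda$, and let $\CP$ be a set of representatives for the primitive vectors modulo $\BF_q^\times$. Each non-zero element of $\Lambda$ is in a unique way a product $cv$ with $0\neq c\in A$ and $v\in\CP$. For $L\in\CH_N(\Lambda)$ and $v\in\CP$, let $d(L,v)$ be the monic polynomial with $L\cap Av=A\,d(L,v)v$. Finally, for $k\in\BZ$ put
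\[
\theta(k)=\begin{cases}q^{k+1}&\text{if }k>0,\\0&\text{if }k\le0.\end{cases}
\]

\begin{prop}\label{prop:one}
For every $L\in\CH_N(\Lambda)$ we have
\[
\log^+|j(L)|=\sum_{v\in\CP}\theta\big(\deg N-2\deg d(L,v)-2\deg v\big).
\]
\end{prop}

\begin{proof}
Let $(\omega_1,\omega_2)$ be an orthogonal basis of $L$, with degrees $m_1\le m_2$ and leading coefficients $u_1,u_2$. Every non-trivial $\BF_q$-linear combination of $t^{-m_1}\omega_1$ and $t^{-m_2}\omega_2$ has absolute value 1, so $(u_1,u_2)$ is a basis of $V$. The determinant of $(\omega_1,\omega_2)$ with respect to $(\eta_1,\eta_2)$ therefore has degree exactly $m_1+m_2$. This determinant lies in $\BF_q^\times N$, so
\[
m_1+m_2=\deg N.
\]

Apply Proposition \ref{prop:j} to $t^{-m_1}L$. If $m_1<m_2$, then Part 1 gives $\log|j(L)|=q^{m_2-m_1+1}$. If $m_1=m_2$, then the basis $(t^{-m_1}\omega_1,t^{-m_1}\omega_2)$ is congruent modulo $t^{-1}\CO$ to the basis $(u_1,u_2)$ of $V$. As $|j(\Lambda)|\le1$, Part 2 gives $|j(L)|\le1$. In both cases
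\[
\log^+|j(L)|=\theta(m_2-m_1)=\theta(\deg N-2m_1).
\]

Exactly one $v\in\CP$ lies in $F\omega_1$. For this $v$ we have $L\cap Av=A\omega_1$, so its term in the sum is $\theta(\deg N-2m_1)$. For any other $v$, the vector $d(L,v)v$ lies in $L\smallsetminus A\omega_1$. By orthogonality its degree is at least $m_2\ge\frac12\deg N$, so its term is zero.
\end{proof}

\subsection{The sum over primitive vectors}

For $s\in\BZ$ put
\[
G(s)=\begin{cases}q+1+(q^2-1)\lceil s/2\rceil&\text{if }s>0,\\0&\text{if }s\le0.\end{cases}
\]
The next lemma amounts to the classical count of points of given height in $\mathbb{P}^1(F)$.

\begin{lemma}\label{lem:prim}
For every $s\in\BZ$ we have $\displaystyle\sum_{v\in\CP}\theta(s-2\deg v)=q^sG(s)$.
\end{lemma}

\begin{proof}
Let $p_m$ be the number of $v\in\CP$ of degree $m$. There are $(q^2-1)q^{2m}$ elements of degree $m$ in $\Lambda$. Writing them as $cv$ and dividing by $q-1$, we get
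\[
(q+1)q^{2m}=\sum_{i=0}^m q^{m-i}p_i .
\]
So $p_0=q+1$. For $m\ge1$, subtracting $q$ times the equation for $m-1$ gives $p_m=(q^2-1)q^{2m-1}$. Both sides of the lemma vanish if $s\le 0$. If $s>0$, the left side is
\[
\sum_{0\le m<s/2}p_m\,q^{s-2m+1}=q^s\Big(q(q+1)+(q^2-1)\big(\lceil s/2\rceil-1\big)\Big)=q^sG(s).\qedhere
\]
\end{proof}

\subsection{The sum over sublattices}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Given $v\in\CP$, complete it to a basis $(w,v)$ of $\Lambda$. Under the corresponding bijection \eqref{eq:hermite}, the polynomial $d(L_\gamma,v)$ is the entry $d$ of $\gamma$, and $\deg N-2\deg d=-s_\gamma$. So \eqref{eq:gauss}, \eqref{eq:phi} and Proposition \ref{prop:one} give
\begin{align*}
h(\Phi_N(X,y))
&=\sum_{v\in\CP}\ \sum_{L\in\CH_N(\Lambda)}\theta\big(\deg N-2\deg d(L,v)-2\deg v\big)\\
&=\sum_{v\in\CP}\ \sum_{\gamma\in C_N}\theta(-s_\gamma-2\deg v)
=\sum_{\gamma\in C_N}q^{-s_\gamma}G(-s_\gamma)
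=\sum_{\gamma\in C_N}G(s_\gamma).
\end{align*}
Only finitely many terms are non-zero, and the last two steps are Lemma \ref{lem:prim} and Part 1 of Lemma \ref{lem:sums}. The result does not depend on $y\in\CO$, so by Lemma \ref{lem:spec}
\begin{equation}\label{eq:exact}
h(\Phi_N)=\sum_{\gamma\in C_N}G(s_\gamma).
\end{equation}
Grouping the matrices by their diagonal gives the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $s_\gamma$ has the parity of $\deg N$. Hence $\frac{2}{q^2-1}G(s_\gamma)=s_\gamma+\varepsilon_N+\frac2{q-1}$ whenever $s_\gamma>0$. By \eqref{eq:exact} and Part 2 of Lemma \ref{lem:sums},
\begin{equation}\label{eq:b}
\psi(N)\,b_q(N)=\sum_{\gamma\in C_N}\left(\frac{2G(s_\gamma)}{q^2-1}-s_\gamma\right)
=\sum_{s_\gamma>0}\left(\varepsilon_N+\frac2{q-1}\right)+\sum_{s_\gamma\le0}(-s_\gamma).
\end{equation}
Every term on the right is non-negative, so $b_q(N)\ge0$. The first sum on the right has at most $\psi(N)$ terms. For the second we use the inequality $m\le q^{m-1}$ for integers $m$, as is done in \cite[Proposition 3.4]{BPRan}. Together with Part 1 of Lemma \ref{lem:sums} for $f=1$, it gives
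\[
\sum_{s_\gamma\le0}(-s_\gamma)\le\frac1q\sum_{\gamma\in C_N}q^{-s_\gamma}=\frac{\psi(N)}q .
\]
Thus $b_q(N)\le\varepsilon_N+\frac2{q-1}+\frac1q\le\frac72$. The last assertion follows since $5q^3-q^2-q+1>0$.
\end{proof}

\section{The bounded term and examples}\label{sec:asymp}

\subsection{Proof of Corollary \ref{cor:limit}}

Put $B=\varepsilon_N+\frac2{q-1}$, so that $0<B\le3$. By \eqref{eq:b},
\[
\psi(N)\big(b_q(N)-B\big)=\sum_{s_\gamma\le0}(-s_\gamma-B).
\]
Consider a diagonal $(a,d)$ with $m=\deg a-\deg d\ge0$. It accounts for at most $|d|=|N|^{1/2}q^{-m/2}$ terms, each of modulus at most $\max(m,3)\le3q^{m/2}$. Since $\psi(N)\ge|N|$, the numbers $b_q(N)$ and $B$ differ by at most $3\sigma_0(N)|N|^{-1/2}$, where $\sigma_0(N)$ is the number of monic divisors of $N$. This tends to zero by the standard divisor bound: $\sigma_0(N)=O(|N|^\delta)$ for each fixed $\delta>0$. \qed

\subsection{Examples}

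For prime level, Theorem \ref{thm:exact} reads
\[
h(\Phi_P)=|P|\left(q+1+(q^2-1)\left\lceil\frac{\deg P}{2}\right\rceil\right).
\]
For $P=t$ this is Schweizer's value $q^2(q+1)$.

For any $N$ of degree 2, only $a=1$ contributes, so $h(\Phi_N)=q^3(q+1)$. This equals 24 when $q=2$, in agreement with the polynomials printed in \cite[Section 2]{BBN}. In $\Phi_{t^2+t+1}$ the largest degree is attained by the coefficient $t^9(t+1)^9(t^2+t+1)^3$ of $X^2$. In $\Phi_{t^2+t}$ it is attained by the coefficient of $X^6$, which also has degree 24. In both cases the height is already reached at $Y=0$, as the theorem predicts.

\end{document}
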